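\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\ep{\varepsilon}
\def\ZZ{\mathbb{Z}}
\def\mn{\medskip\noindent}

\begin{document}

\title{The eradication threshold in the \\ slow sterile insect model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the sterile insect model of Huang and Durrett, wild insects follow a contact process on $\ZZ^d$ with birth rate $\lambda$, while sterile insects land on vacant sites at rate $\alpha$ and die at rate $\theta\alpha$. They asked where the phase transition lies as $\alpha\to0$. We show that in $d\ge2$ the slow limit is governed by a nonlocal spin system, in which a site is defended against sterile insects only while it belongs to an infinite cluster. This system has a threshold $\theta_*(\lambda)$ of order $1/\lambda$. For every $\lambda\ge\lambda_0(d)$ it is the exact threshold for eradication on the time scale $1/\alpha$. Below it the wild population dies out at an exponential rate of order $\alpha$. Above it the population keeps a positive density for a time $\exp(\alpha^{-a})$. Survival for infinite time just above $\theta_*$ remains open.
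\end{abstract}

\section{Introduction}

The sterile insect technique controls a pest by releasing individuals that cannot reproduce, and the basic question is how large the release must be. Huang and Durrett \cite{HD} studied this question in a particle system $\xi_t:\ZZ^d\to\{-1,0,1\}$, where 1 is a wild insect, 0 is a vacant site and $-1$ is a sterile insect. With $N_1$ the number of nearest neighbors in state 1, the rates are
\begin{center}
\begin{tabular}{clccl}
$0\to1$ & at rate $\lambda N_1$ & \qquad & $0\to-1$ & at rate $\alpha$ \\
$1\to0$ & at rate 1 & & $-1\to0$ & at rate $\theta\alpha$.
\end{tabular}
\end{center}
The system is attractive for the order $-1<0<1$, and raising $\lambda$ or $\theta$ helps the 1's. Call a site \textit{open} if its state is not $-1$. When there are no wild insects a site is open a fraction $\theta/(1+\theta)$ of the time, so small $\theta$ means a heavy release.

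The problem that motivated \cite{HD} is to locate the phase transition as $\alpha\to0$. Let $p_c$ be the critical value of site percolation on $\ZZ^d$, and let $\lambda_1$ be that of the contact process on $\ZZ$. Huang and Durrett showed that in $d=1$ the wild insects always die out for small $\alpha$. In $d=2$ they proved survival for small $\alpha$ when $\lambda>\lambda_1$ and $\theta/(1+\theta)>p_c$, and extinction under a condition that leaves a wide gap. Their ``naive conjecture'' was that $\theta/(1+\theta)<p_c$ is enough for extinction.

Static percolation does give the answer when the environment ignores the particles. For the contact process on dynamical bond percolation, Linker and Remenik \cite{LR} and Hil\'ario, Ungaretti, Valesin and Vares \cite{HUVV} showed that the critical birth rate diverges in the slow limit below the percolation threshold. By \cite{HUVV} it stays bounded above that threshold. See Deshayes and Marchand \cite{DM} for a recent refinement, Remenik \cite{Rem} for a site version, and \cite{Kuo,Vel} for other particle models of sterile releases. The difficulty in $\xi_t$ is that sterile insects cannot land on occupied sites, so the wild population maintains the environment on which it lives.

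In this paper we identify the limit that this feedback produces, and show that for large $\lambda$ its critical value separates rapid eradication from very long persistence. Throughout, $d\ge2$ and $\lambda>\lambda_1$. We write $\xi^1_t$ for the process started from all 1's. Distances are in the sup norm, $B(x,n)$ is the ball of radius $n$ around $x$, and $B(n)=B(0,n)$.

\subsection{The limit process}

When $\alpha$ is small, the contact process reaches equilibrium between nearby changes of the open set $\eta$. By self-duality, a site $x\in\eta$ should then be occupied with probability
$$
r_x(\eta)=P(\text{the contact process on $\eta$ started from $x$ survives}).
$$
This suggests that, in time units of $1/\alpha$, the open set is a spin system in which
\begin{equation}\label{limit}
x\text{ opens at rate }\theta,\qquad x\text{ closes at rate }1-r_x(\eta).
\end{equation}
These rates are discontinuous, since $r_x(\eta)>0$ exactly when $x$ is in an infinite cluster of $\eta$. We therefore define the process by approximation. Let $r^n_x(\eta)$ be the probability that the contact process on $\eta$ started from $x$ reaches distance $n$ from $x$, with $r_x=r^n_x=0$ if $x\notin\eta$. Let $\omega^n_t$ be the spin system \eqref{limit} with $r^n$ in place of $r$, started with every site open. It is attractive and has range $n$. In the natural coupling $\omega^n_t$ decreases in $n$, and the \textit{limit process} is $\omega_t=\bigcap_n\omega^n_t$. Define
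$$
\rho(\lambda,\theta)=\inf_{n,t}E\,r^n_0(\omega^n_t)=\lim_{t\to\infty}E\,r_0(\omega_t),
\qquad \theta_*(\lambda)=\inf\{\theta:\rho(\lambda,\theta)>0\}.
$$
Thus $\rho$ is the equilibrium density of wild insects in the limit. It is nondecreasing in $\lambda$ and in $\theta$.

\begin{theorem}\label{order}
We have $\theta_*(\lambda)\le p_c/(1-p_c)$, and there is a $C=C(d)$ so that
$$
\frac{p_c}{(1-p_c)(1+2d\lambda)}\le\theta_*(\lambda)\le\frac{C}{\lambda}.
$$
\end{theorem}

\subsection{Extinction for small $\alpha$}

\begin{theorem}\label{die}
If $\theta<\theta_*(\lambda)$ then there are $\alpha_0,c,C>0$ so that
$$
P(\xi^1_{t/\alpha}(0)=1)\le Ce^{-ct}\qquad\text{for all $\alpha\le\alpha_0$ and $t\ge0$}.
$$
In particular, for $\alpha\le\alpha_0$ no stationary distribution contains 1's, and finite populations die out. Moreover, there is a $t_0<\infty$ so that, for each $t\ge t_0$, $\omega_t$ almost surely has no infinite cluster and $P(\xi^1_{t/\alpha}(0)=1)\to0$ as $\alpha\to0$.
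\end{theorem}

The hypothesis says only that a density tends to 0, while a block construction needs a rate. We obtain one from the OSSS inequality \cite{OSSS}, by the method of Duminil-Copin, Raoufi and Tassion \cite{DRT}. Hartarsky \cite{Har} and B\'erard, Dembin and Mar\^ech\'e \cite{BDM} have applied this method to attractive systems with an absorbing state. The systems $\omega^n$ have no absorbing state and their range diverges. To handle this, our algorithm restarts the process at a random time and follows only the clusters that touch a sparse random grid.

\subsection{Persistence for small $\alpha$}

Our main result is that the condition in Theorem \ref{die} cannot be improved.

\begin{theorem}\label{live}
Let $a=1/(20d+20)$. There are $\lambda_0$ and $\theta_0>\theta_*(\lambda_0)$, depending only on $d$, so that the following holds for $\lambda\ge\lambda_0$. Let $t_\alpha\to\infty$ with $t_\alpha\le\exp(\alpha^{-a})$.

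\mn
(i) If $\theta>\theta_*(\lambda)$ then $\liminf_{\alpha\to0}P(\xi^1_{t_\alpha/\alpha}(0)=1)>0$.

\mn
(ii) If $\theta\le\theta_0$ is a continuity point of $\rho(\lambda,\cdot)$ then $P(\xi^1_{t_\alpha/\alpha}(0)=1)\to\rho(\lambda,\theta)$.
\end{theorem}

In \cite{HD} the parameter $\theta$ is fixed, and $\lambda_c(\alpha,\theta)$ is the critical birth rate for survival from one site. To state our results in that form, let $\lambda_*(\theta)=\sup\{\lambda:\theta_*(\lambda)>\theta\}$, which has order $1/\theta$ for small $\theta$. The monotone function $\theta_*$ has at most countably many intervals of constancy, so we have

\begin{corollary}
Let $\theta$ be small. If $\lambda<\lambda_*(\theta)$ then the exponential bound in Theorem \ref{die} holds, and hence $\liminf_{\alpha\to0}\lambda_c(\alpha,\theta)\ge\lambda_*(\theta)$. For all but countably many such $\theta$, conclusion (i) of Theorem \ref{live} holds for every $\lambda>\lambda_*(\theta)$.
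\end{corollary}

Thus an established population withstands releases far heavier than those that destroy percolation of the vacant sites.

The obstacle in proving Theorem \ref{live} is that \eqref{limit} treats every infinite cluster as populated. In $\xi_t$, a large cluster may have just been assembled from small pieces on which the wild insects have already died. The proof has three ingredients.

\begin{itemize}
\item A small change in $\theta$ pays for shielding a sparse random family of paths, of length of order $\log(1/\alpha)$, from sterile insects. The density of the shields does not depend on how small the change is (Lemma \ref{delete}).

\item A long open path must contain many sites that recently repelled a sterile insect. One of them was then attached to a shielded path, and wild insects have survived there ever since. Hence every large cluster contains a source (Lemma \ref{follow}).

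\item Averaging fails when two slow events occur close together. These failures are also paid for by a small change in $\theta$ (Lemma \ref{large}). No error accumulates in time, so we never need to know that the equilibrium of $\omega_t$ is stable.
\end{itemize}

Our results fall short of finding $\lim_{\alpha\to0}\lambda_c(\alpha,\theta)$ in two ways. First, Theorem \ref{live} needs $\lambda\ge\lambda_0$, so that wild insects survive on the shielded paths. Second, it concerns an established population over a long but finite time. In $\omega_t$ an open path is defended the instant it touches the infinite cluster, while in $\xi_t$ it takes time to be colonized. Paths long enough for this to matter have stretched exponentially small probability, but we have not shown that they are irrelevant forever.

\subsection{Organization of the paper}

Section \ref{sec:grep} contains the graphical representation and three facts about the contact process on a path. Theorems \ref{order}, \ref{die} and \ref{live} are proved in Sections \ref{sec:order}, \ref{sec:die} and \ref{sec:live}. Constants $c,C$ may change from line to line and never depend on $\alpha$.

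\section{Graphical representation}\label{sec:grep}

From now on time is measured in units of $1/\alpha$, and $X_t=\xi^1_{t/\alpha}$. We build $X_t$ from independent Poisson processes.

\begin{itemize}
\item \textit{Slow marks.} Each site has opening marks at rate $\theta$, which turn $-1$ into 0, and closing marks at rate 1, which turn 0 into $-1$.
\item \textit{Fast marks.} Each site has deaths at rate $1/\alpha$, which turn 1 into 0. It sends arrows to each neighbor at rate $\lambda/\alpha$, along which a 1 gives birth onto a 0.
\end{itemize}

Every mark acts monotonically, and removing closing marks increases the process. An \textit{infection path} moves up in time, jumps along arrows and avoids deaths. It is \textit{lit} if the process equals 1 along it. Every 1 is the end of a lit path from time 0. Conversely, an infection path that starts at a 1 and jumps only to open sites is lit.

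To build $\omega^n_t$ we give each closing mark an independent label, uniform on $[0,1]$. An opening mark at $x$ adds $x$. A closing mark at $(x,t)$ is \textit{vetoed} if its label is less than $r^n_x(\omega^n_{t-})$, and otherwise it removes $x$. Then $\omega^n_t$ decreases in $n$, and decreases stochastically in $t$. Since a particle may die before giving birth,
\begin{equation}\label{sure}
1-r^n_x(\eta)\ge 1/(1+2d\lambda).
\end{equation}

In a system of range $n$ with marks at rate $v$ per site, information travels a distance $kn$ only along a chain of at least $k$ successive marks. The probability that such a chain ends at a given site by time $t$ is at most
\begin{equation}\label{speed}
(v(2n+1)^dt)^k/k!.
\end{equation}

\subsection{The contact process on a segment}

A \textit{segment} is a finite self-avoiding path in the lattice. Infection paths in a segment use only arrows between consecutive sites. A segment \textit{carries} a path over a time interval if an infection path stays in it throughout that interval. An infection path \textit{crosses} a segment if part of it runs in the segment from one end to the other. Since jumps are to nearest neighbors, a path that crosses a segment during an interval meets every path that the segment carries over that interval.

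\begin{lemma}\label{segment}
Consider the contact process with birth rate $\lambda>\lambda_1$ and death rate 1.

\mn
(a) There is a $c_1=c_1(\lambda)>0$ so that, on a segment with $\ell$ sites, the process started from one end reaches the other by time $\ell/c_1$ with probability at least $c_1$.

\mn
(b) For large $\lambda$, a segment with $\ell$ sites fails to carry a path over $[0,t]$ with probability at most $C(\lambda)(1+t)e^{-\gamma\ell}$, where $\gamma=\gamma(\lambda)\to\infty$ as $\lambda\to\infty$.

\mn
(c) The process on a half-line started from its end survives with probability at least $1-C_0/\lambda$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Part (a) is in Section 2.2 of \cite{SV}. For the rest, cut time into intervals of length $\lambda^{-1/2}$. For $i+j$ even, call $(i,j)$ good if during the $j$th interval the edge $\{i,i+1\}$ has arrows in both directions and no death at either end. These events are independent, and each fails with probability at most $3\lambda^{-1/2}$ when $\lambda$ is large. An oriented path of good sites, with steps $(i,j)\to(i\pm1,j+1)$, gives an infection path.

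We use the contour argument for oriented percolation (Section 10 of \cite{Dur}). The probability of a blocking contour of length at least $\ell/2$ from a given point is at most $\sum_{k\ge\ell/2}3^k(3\lambda^{-1/2})^{ck}$, with $c>0$ absolute. Summing over starting points on one side of the strip gives (b). For (c), fix $\ell$ so that this sum is $O(1/\lambda)$. The first $\ell$ sites are filled before any death with probability at least $1-\ell^2/\lambda$.
\end{proof}

By (a), $r^n_x(\eta)\ge c_1$ if $x$ is connected in $\eta$ to a site at distance $n$. Otherwise $r^n_x(\eta)=0$.

\section{Proof of Theorem \ref{order}}\label{sec:order}

The set $\omega^n_t$ contains the process without vetoes, in which sites are independent and open with probability at least $\theta/(1+\theta)$. If this exceeds $p_c$ then $\rho>0$. In the other direction, \eqref{sure} shows that $\omega^n_t$ is contained in a system of independent sites that open at rate $\theta$ and close at rate $1/(1+2d\lambda)$. If its equilibrium density is less than $p_c$ then $\rho=0$. This is the lower bound.

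It remains to show that $\rho>0$ when $\lambda\theta$ is large. We work in a plane $\ZZ^2\subset\ZZ^d$ and use time steps of length $S$. Call $(x_1,j,x_2)\in\ZZ^3$ good if, during $[jS,(j+1)S)$, each of the five sites $(x_1,x_2+i)$ with $|i|\le2$ has an opening mark and has no closing mark with label at least $1-C_0/\lambda$. These events have a finite range of dependence, and each fails with probability at most $5e^{-\theta S}+5C_0S/\lambda$. We make this small by choosing first $\theta S$ and then $\lambda\theta$ large.

By \cite{LSS}, the good sites dominate a product measure with density close to 1. The Lipschitz percolation theorem \cite{DDGHS} then gives a random function $F:\ZZ^2\to\{1,2,\dots\}$ with a translation invariant law, so that every $(x_1,j,F(x_1,j))$ is good and $F$ changes by at most 1 between neighbors. Let
$$
P_j=\{(x_1,x_2):|x_2-F(x_1,j)|\le1\}.
$$
This set is infinite and connected. Suppose that $P_j\subset\omega^n_{jS}$. By Lemma \ref{segment}(c), every closing mark on $P_j$ during the next step is vetoed. Each site directly above or below $P_j$ opens during the step, and then stays open for the same reason. Hence $P_{j+1}\subset\omega^n_{(j+1)S}$.

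Choose $k$ with $P(F(0,0)\le k)\ge1/2$. By translation invariance, the origin is in an infinite cluster of $\omega^n_{jS}$ with probability at least $1/(2k)$, for all $n$ and $j$. Thus $\rho\ge c_1/(2k)$. \qed

\section{Proof of Theorem \ref{die}}\label{sec:die}

\subsection{Large clusters are rare}

Fix $\theta<\theta_1<\theta_*(\lambda)$. By Theorem \ref{order} we can choose $\tau\in(0,1]$ so that
\begin{equation}\label{tau}
\theta_1/(1+\theta_1)+\theta_1\tau<p_c.
\end{equation}
Let $Y^n_j$ be the union of $\omega^n_{j\tau}$ and the set of sites with an opening mark in $(j\tau,(j+1)\tau]$. It contains $\omega^n_t$ throughout that interval. Let $A_n$ be the event that the origin is connected in $Y^n_n$ to a site at distance $n$.

\begin{lemma}\label{sharp}
$P(A_n)\le e^{-\sqrt n}$ for all large $n$.
\end{lemma}

\begin{proof}
Define $s_0$ by $\theta e^{2s_0}=\theta_1$. For $0\le s\le s_0$, give the opening marks rate $\theta e^s$ and the closing marks rate $e^{-s}$. Up to a change of time scale, this is the system with parameter $\theta e^{2s}$. Let $f_n(s)=P(A_n)$, $f_0=1$ and $S_n=f_0+\dots+f_{n-1}$. These are nondecreasing in $s$. Monotonicity in range and time gives
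\begin{equation}\label{mono}
P(\text{0 is connected to distance $k$ in }Y^n_j)\le f_k\qquad\text{for }k\le\min(j,n).
\end{equation}

\mn
{\bf Step 1: $f_n(s_0)\to0$.} At a given site, $\omega^n_t$ differs from the process without vetoes only if the last mark there was a vetoed closing mark. This has probability at most
$$
\int_0^te^{-\theta(t-u)}E\,r^n_0(\omega^n_u)\,du,
$$
which tends to 0 as $n,t\to\infty$ because $\rho(\lambda,\theta_1)=0$. So $Y^n_n$ converges in law to a product measure, which is subcritical by \eqref{tau}. The claim follows.

\mn
{\bf Step 2: influences.} In Steps 2 and 3 we work on a torus whose side is a large multiple of $n$. The constants depend neither on the torus nor on $n$ and $s$. For $0\le j\le n$, let the \textit{cell} $(z,j)$ consist of the labelled marks at $z$ during $(j\tau,(j+1)\tau]$. The cells are independent and determine $A_n$. Let $I_{z,j}$ be the probability that resampling the cell changes whether $A_n$ occurs.

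The OSSS inequality \cite{OSSS} (see \cite{DRT2} for general product spaces) says the following. If a randomized algorithm determines $A_n$ by reading cells one at a time, and reads each cell with probability at most $\Delta$, then
\begin{equation}\label{osss}
f_n(1-f_n)\le\Delta\sum_{z,j}I_{z,j}.
\end{equation}

The number $N$ of marks in a cell is Poisson with mean $\mu=\tau(\theta e^s+e^{-s})$. Let $p_k$ be the probability that adding a mark to the cell changes the outcome, given that it has $k$ marks. Comparing both the cell and its resampled copy with an empty cell gives
$$
I_{z,j}\le2\sum_kP(N>k)p_k\le2e^\mu\cdot\mu\sum_kP(N=k)p_k.
$$
Opening marks help $A_n$ and closing marks hurt it. So by Russo's formula for Poisson processes (Chapter 19 of \cite{LP}), the sum of $\mu\sum_kP(N=k)p_k$ over all cells is $f_n'$. Hence $\sum I_{z,j}\le Cf_n'$. Also $1-f_n\ge c$, since by \eqref{sure} the origin is outside $Y^n_n$ with probability bounded below.

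\mn
{\bf Step 3: the algorithm.} Choose $u$ uniformly from $\{0,\dots,\lfloor n/2\rfloor\}$ and $v$ uniformly from $\{0,\dots,n-1\}^d$. Let $H$ be the set of $z$ with $z_i\equiv v_i$ mod $n$ for some $i$. Every path that travels distance $n$ meets $H$. Let $\omega'$ be the process $\omega^n$ restarted from all open sites at time $u\tau$, and define $Y'_j\supset Y^n_j$ accordingly. Let $D_j$ be the union of the clusters of $Y'_j$ that meet $H$.

During the $j$th interval, all vetoes of $\omega'$ occur in $D_j$. Since $r^n_x$ depends only on the cluster of $x$, these vetoes are determined by $\omega'_{j\tau}$ on $D_j$ and the cells $(z,j)$ with $z\in D_j$.

We find $D_u,\dots,D_n$ in turn. To find $D_j$, we test the sites of $H$ for membership in $Y'_j$, and then repeatedly test the neighbors of the members found. To test $z$, we read the cell $(z,j)$. We then read $(z,j-1),(z,j-2),\dots$ until we see an opening mark or reach time $u\tau$. The site is in $\omega'_{j\tau}$ exactly when all its closing marks since then were vetoed, and this is known from the earlier rounds. At the end, if the origin is not connected to distance $n$ in $D_n$ then $A_n$ fails. Otherwise we read every cell. By \eqref{mono}, the second case has probability at most $f_{\lceil n/2\rceil}\le CS_n/n$.

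If $z$ is tested in round $j$, then $z\in H$ or a neighbor of $z$ is in $D_j$. By \eqref{mono}, given $u\le j$ and $v$, this has probability at most
$$
\sum_{y\in B(z,1)}\big(f_{j-u}+f_{\mathrm{dist}(y,H)}\big),
$$
and averaging over $u$ and $v$ gives at most $CS_n/n$. For $i<j$, the cell $(z,i)$ is read in round $j$ only if, in addition, the cells $(z,i')$ with $i<i'<j$ have no opening marks. The first event is increasing and the second is decreasing. By the Harris inequality (Chapter 20 of \cite{LP}), we may therefore take
$$
\Delta=C\frac{S_n}{n}\Big(1+\sum_{k\ge0}e^{-\theta\tau k}\Big).
$$
Now \eqref{osss} gives $f_n'\ge cnf_n/S_n$.

\mn
{\bf Step 4: integration.} We follow the calculation in \cite{DRT}. Since $f_k/S_k\ge\log(S_{k+1}/S_k)$ and $S_1=1$,
$$
\sum_{k=1}^n\frac{f_k(s_0)}{k}\ge c\int_{s_0/2}^{s_0}\sum_{k=1}^n\frac{f_k}{S_k}\,ds\ge\frac{cs_0}{2}\log S_{n+1}(s_0/2).
$$
Integrating $(\log f_n)'\ge cn/S_n$ over $[0,s_0/2]$ gives
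$$
f_n(0)\le\exp\big(-cs_0n/(2S_n(s_0/2))\big).
$$
By \eqref{speed}, both inequalities pass from the torus to $\ZZ^d$. The left side of the first is $o(\log n)$ by Step 1, so $S_n(s_0/2)=n^{o(1)}$. The second then proves the lemma.
\end{proof}

\subsection{Averaging in a box}

Let $K\ge n$. Let $\bar X$ be the process $X$ with the sites outside $B(3K)$ held in state 1, and let $\bar\omega$ be the process $\omega^n$ with the sites outside $B(2K)$ held open.

\begin{lemma}\label{average}
Fix $n$, $K$ and $t>0$. The processes can be coupled so that, with probability tending to 1 as $\alpha\to0$, the open set of $\bar X_u$ is contained in $\bar\omega_u$ for all $u\le t$. Also $\limsup_{\alpha\to0}P(\bar X_t(0)=1)\le E\,r^n_0(\bar\omega_t)$.
\end{lemma}

\begin{proof}
Use the same slow marks in both processes, and let $\delta=\sqrt\alpha$. With probability tending to 1, the times of the slow marks in $B(3K)\times[0,t]$ are more than $\delta$ from each other and from 0 and $t$. Condition on such a set of marks.

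At a closing mark $(x,u)$ with $x\in B(2K)$, read the fast marks in $[u-\delta,u]$ backward, and continue them with independent marks. This is a graphical representation of the contact process. Veto the closing mark in $\bar\omega$ if the resulting process on $\bar\omega_{u-}$, started from $x$, reaches distance $n$. The time intervals used are disjoint, so $\bar\omega$ has the right law.

Suppose that the inclusion holds before time $u$, that the mark is not vetoed, and that $\bar X_{u-}(x)=1$. Then the lit path ending at $(x,u)$ stays in $B(x,n)$ during $[u-\delta,u]$. This has probability tending to 0, since $\delta/\alpha\to\infty$ and the box is fixed. The first claim follows by induction over the marks. For the second, treat $(0,t)$ as one more closing mark.
\end{proof}

Letting $K\to\infty$ and then $n\to\infty$, we obtain, for every $\theta$ and $t>0$,
\begin{equation}\label{upper}
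\limsup_{\alpha\to0}P(X_t(0)=1)\le E\,r_0(\omega_t).
\end{equation}

\subsection{Block construction}

Take $K=n^{d+3}$, and define $\bar Y_j$ from $\bar\omega$ as $Y^n_j$ was defined from $\omega^n$. Let $\Omega$ be the event that, for all $n\le j\le3n$, no site of $B(K+n)$ is connected to distance $n$ in $\bar Y_j$. By \eqref{speed}, $\bar\omega$ and $\omega^n$ agree on $B(K+2n)\times[0,4n\tau]$ with probability tending to 1 as $n\to\infty$. Lemma \ref{sharp}, \eqref{mono} and a union bound then show that $P(\Omega)\to1$.

Call the block at the origin \textit{good} if $\bar X$ has no 1's in $B(K)\times[2n\tau,3n\tau]$. Suppose that $\Omega$ occurs and that the inclusion in Lemma \ref{average} holds up to time $4n\tau$. Consider a 1 in the above region during the $j$th interval, and follow its lit path backward. The path stays in a cluster of $\bar Y_j$ until time $j\tau$, when it is at some $y\in B(K+n)$. During the preceding interval it stays in a cluster of $\bar Y_{j-1}$, and hence in $B(y,n)$. The probability that an infection path stays in one of these boxes for time $\tau$ tends to 0 with $\alpha$. So by choosing first $n$ and then $\alpha_0$, we can make the block good with probability as close to 1 as we like, for all $\alpha\le\alpha_0$.

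Define the block $(z,i)$ by translating by $(Kz,in\tau)$, so that its copy of $\bar X$ starts from all 1's at time $in\tau$. The block events have a range of dependence that does not depend on $n$ or $\alpha$. By attractiveness, if $(z,i)$ is good then $X$ has no 1's in
$$
(Kz+[0,K)^d)\times[(i+2)n\tau,(i+3)n\tau].
$$
These sets tile space-time after time $2n\tau$. If $X_t(0)=1$, its lit path produces a self-avoiding chain of at least $t/(n\tau)-3$ adjacent bad blocks, starting from the tile that contains $(0,t)$. Counting chains gives $P(X_t(0)=1)\le Ce^{-ct}$. By \eqref{speed}, a finite population is confined at time $t$ to a box of radius $Ct/\alpha$ with probability tending to 1. A union bound over that box shows that it dies out.

Finally, let $t_0=n\tau$. An infinite cluster of $\omega^n_{t_0}$ can meet $Kz+[0,K)^d$ only if the translate of $\Omega$ by $Kz$ fails. For large $n$ these $z$ do not percolate. So $\omega_t$ has no infinite cluster for $t\ge t_0$, and \eqref{upper} completes the proof. \qed

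\section{Proof of Theorem \ref{live}}\label{sec:live}

\subsection{Choice of parameters}

Choose an integer $m$, then $\theta_0$, and then $b>0$, so that
\begin{equation}\label{const}
\theta_0(m+1)+e^{-m}\le(4de)^{-2},\qquad b(\log(2d)+2m+4)=1/4.
\end{equation}
By Theorem \ref{order} and Lemma \ref{segment}(b) there is a $\lambda_0$ so that, for $\lambda\ge\lambda_0$,
\begin{equation}\label{lam0}
\theta_*(\lambda)<\theta_0,\qquad b(\gamma(\lambda)-\log(2d))>5d+4.
\end{equation}
All of these constants depend only on $d$. Our scales are
$$
V=\lfloor\alpha^{-1/(4d+4)}\rfloor,\quad R=\lceil b\log V\rceil,\quad h=V^{-1/2},\quad\delta=\sqrt\alpha,\quad T=\exp(V^{1/4}).
$$
Note that $\delta V^d\to0$ and $\delta/\alpha\ge V^{2d+2}$. We will prove that, for $\theta'<\theta\le\theta_0$,
\begin{equation}\label{goal}
\liminf_{\alpha\to0}P(X_T(0)=1)\ge\rho(\lambda,\theta').
\end{equation}
This is enough. Indeed, $P(X_t(0)=1)$ is nonincreasing in $t$ and nondecreasing in $\theta$, and $T\ge\exp(\alpha^{-a})$ for small $\alpha$. So \eqref{goal} gives (i), and together with \eqref{upper} it gives (ii).

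Fix $\ep\in(0,1)$ so small that
\begin{equation}\label{eps}
\theta(1-\ep)/\kappa'\ge\theta',\qquad\text{where }\kappa=1+\ep\text{ and }\kappa'=\kappa+2\ep(1+2d\lambda).
\end{equation}
We work on the torus of side $\lceil T\alpha^{-2}\rceil$. By \eqref{speed}, this changes $P(X_T(0)=1)$, and $E\,r^V_0(\omega^V_t)$ for $t\le CT$, by $o(1)$. The volume of space-time up to time $T+1$ is at most $\exp(CV^{1/4})$. Call an event \textit{negligible} if its probability is at most $\exp(-V^{1/3})$ for small $\alpha$. If we attach such an event to each site and integer time, or to each slow mark, then with probability $1-o(1)$ none of them occurs.

\subsection{Deleting marks}

The next lemma says that we can erase all marks in rare regions at a small cost in rate. It is in the spirit of Broman's domination of a hidden Markov chain by a Poisson process \cite{Bro}.

\begin{lemma}\label{delete}
Consider Poisson marks of rate $\nu$ on a finite set of sites and a bounded time interval. Take finitely many deterministic space-time regions, each of measure at most $\mu$, so that each point is in at most $M$ of them. Switch the regions on independently with probability $p\le1/2$, and delete all marks in the regions that are on. Then the remaining marks can be thinned to a Poisson process of any rate $\nu_0\le\nu(1-2pMe^{\nu\mu})$.
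\end{lemma}

\begin{proof}
Condition on the remaining marks before time $t$ and on all switches but one. Turning that switch on multiplies the likelihood of the observed marks by at most $e^{\nu\mu}$. So it is on with conditional probability at most $e^{\nu\mu}p/(1-p)\le2pe^{\nu\mu}$. It follows that the intensity $\nu(x,t)$ of the remaining marks, given their own past, is at least $\nu_0$. Keep a mark at $(x,t)$ with probability $\nu_0/\nu(x,t)$. The marks kept have constant intensity $\nu_0$, so they are Poisson by Watanabe's theorem \cite{Bre}.
\end{proof}

Generate closing marks at the higher rate $\kappa$. For each segment $\sigma$ with $R$ sites and each integer $0\le k\le T$, declare $(\sigma,k)$ to be \textit{shielded} with probability $h$, independently of everything else. Delete the closing marks in $\sigma\times[k-m-1,k+1]$ for every shielded pair. Let $X'$ be the process, started from all 1's, that uses the remaining closing marks.

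We apply Lemma \ref{delete} with $\mu=(m+2)R$ and $M=(m+3)R(2d)^R$. By \eqref{const}, $2hMe^{\kappa\mu}\le CRV^{-1/4}\to0$. So for small $\alpha$ the remaining closing marks contain a rate 1 Poisson process, independent of the opening and fast marks. Building $X$ from it, we have
\begin{equation}\label{XX}
X_t\ge X'_t\qquad\text{for all }t\le T.
\end{equation}
From here on, ``closing mark'' refers to the full rate $\kappa$ process, whether or not the mark is deleted in $X'$.

\subsection{The comparison process}

For $x\in\eta$, let $G(x,\eta)$ be the cluster of $x$ in $\eta\cap B(x,V)$. Call it \textit{large} if it reaches distance $V$ from $x$. In that case let $q_x(\eta)$ be the probability that the contact process on $G(x,\eta)$, with rates $\lambda$ and 1 and started from $x$, is alive at time $\delta/\alpha$. In all other cases let $q_x(\eta)=0$. This is an increasing function of $\eta$.

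\begin{lemma}\label{qr}
$q_x(\eta)\ge r^V_x(\eta)-o(1)$ as $\alpha\to0$, uniformly in $\eta$.
\end{lemma}

\begin{proof}
We may assume that $G=G(x,\eta)$ is large. By \eqref{speed}, the process is unlikely to reach distance $V$ by time $\sqrt V$. So it is enough to show that the process on $G$ is unlikely to be alive at time $\sqrt V$ and dead at time $\delta/\alpha$.

Let $\ell=\lfloor V^{1/4}\rfloor$ and cut $[0,\sqrt V]$ into intervals of length $\ell/c_1$. At the start of each, pick an occupied site and a segment in $G$ that starts there and has $\ell$ sites. By Lemma \ref{segment}(a), the segment is crossed during the interval with conditional probability at least $c_1$. So the probability of being alive at time $\sqrt V$ with no successful crossing is $o(1)$. By Lemma \ref{segment}(b), with probability $1-o(1)$ every chosen segment carries a path from the start of its interval to time $\delta/\alpha$. A crossing meets this path, so the process is then alive at time $\delta/\alpha$.
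\end{proof}

Call a point $(x,t)$ \textit{crowded} if $t\le\delta$ or if there is a slow mark in $B(x,2V)\times[t-\delta,t)$. The \textit{window} of $(x,t)$ is $B(x,V)\times[t-\delta,t]$. Closing marks that are not crowded have disjoint windows. Define a set $\chi_t$, which starts as the whole torus, by the following rules.

\begin{itemize}
\item An opening mark at $x$ adds $x$.
\item A closing mark $(x,t)$ with $x\in\chi_{t-}$ is \textit{vetoed} if it is not crowded, $G(x,\chi_{t-})$ is large, and there is an infection path in $G(x,\chi_{t-})$ from time $t-\delta$ to $(x,t)$.
\item Every other closing mark at $x$ removes $x$.
\end{itemize}

The process $\chi$ is independent of the shields. Given the slow marks and the earlier windows, a closing mark that is not crowded is vetoed with probability $q_x(\chi_{t-})$, by self-duality.

\begin{lemma}\label{large}
$E\,q_0(\chi_T)\ge\rho(\lambda,\theta')-o(1)$.
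\end{lemma}

\begin{proof}
The statement concerns only the law of $\chi$, so we may construct it differently. Fix $h_0>0$ with $6h_0e^{2\theta}\le\ep$, and define $\beta>0$ by $1-e^{-\kappa\beta}=h_0(1-e^{-\ep})$.

Take opening marks $O$ at rate $\theta$ and uniformly labelled closing marks $N$ at rate $\kappa$. A mark of $N$ is used only if it is not crowded, and is then vetoed if its label is less than $q_x(\chi_{t-})$. The crowded closing marks at $x$ during $[k,k+1)$ come from a separate rate $\kappa$ Poisson process $N_{x,k}$, whose clock starts at 0 and runs only while $x$ is crowded. Here crowding is defined by the marks actually used. All intensities are the same as before, so $\chi$ has the right law.

Call $(x,k)$ \textit{doomed} if $N_{x,k}$ has a point in $[0,\beta]$. These events are independent of each other and of $O$ and $N$. The clock of $N_{x,k}$ reaches at most $\delta(1+Z)$, where $Z$ is the number of slow marks in $B(x,2V)\times[k-1,k+1]$. The variable $Z$ is Poisson with mean at most $CV^d$, and $\delta V^d\to0$. So the event that the clock passes $\beta$ is negligible.

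Let $\chi^D$ be the process that uses $O$ and all of $N$, with the veto rule given by $q$, and holds $x$ closed during $[k,k+1]$ whenever $(x,k)$ is doomed. If no clock passes $\beta$, then every crowded closing mark falls in a doomed interval, and so $\chi^D\subset\chi$.

Next we realize the doomed pairs in another way. Extend the marks back to time $-1$. Let $N'$ be an independent Poisson process of rate $\ep$, and switch on the regions $\{x\}\times[k-1,k+1]$, $k\ge0$, independently with probability $h_0$. Declare $(x,k)$ doomed if its region is on and $N'$ has a point in $\{x\}\times[k-1,k)$. By the choice of $\beta$, this does not change the law of $\chi^D$.

By Lemma \ref{delete}, the marks of $O$ outside the regions that are on contain a Poisson process $O'$ of rate $\theta(1-\ep)$. Let $\tilde\chi$ start as the whole torus at time $-1$, use $O'$ and $N$, and remove $x$ at each point of $N'$ at $x$. If $(x,k)$ is doomed then $x\notin\tilde\chi_t$ for $t\in[k,k+1]$. Hence $\tilde\chi\subset\chi^D$.

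Now $\tilde\chi$ is an ordinary spin system. It opens sites at rate $\theta(1-\ep)$. By Lemma \ref{qr} and \eqref{sure}, for small $\alpha$ it closes them at rate
$$
\kappa(1-q_x)+\ep\le\kappa(1-r^V_x)+2\ep\le\kappa'(1-r^V_x).
$$
By \eqref{eps}, it dominates the process $\omega^V$ with parameter $\theta'$, run at speed $\kappa'$. Using Lemma \ref{qr} once more,
$$
E\,q_0(\chi_T)\ge E\,r^V_0(\omega^V_{\kappa'(T+1)})-o(1)\ge\rho(\lambda,\theta')-o(1).\qedhere
$$
\end{proof}

\subsection{Every large cluster contains wild insects}

We return to the original construction of $\chi$, and add one extra closing mark at $(0,T)$.

\begin{lemma}\label{follow}
With probability $1-o(1)$, every site of $\chi_t$ is open in $X'_t$ for all $t<T$, and $X'_{t-}(x)=1$ at every vetoed mark $(x,t)$ with $t\le T$.
\end{lemma}

\begin{proof}
Consider a closing mark $(x,t)$ that is not crowded and for which $G=G(x,\chi_{t-})$ is large. By a fixed rule, choose a segment $\pi$ in $G$ that starts at $x$ and has $\ell=\lfloor V/2\rfloor$ sites. Let $\sigma(x,t)$ consist of its first $R$ sites, and let $k=\lfloor t\rfloor$. In the first three steps we discard negligible events. The fourth step is deterministic.

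\mn
{\bf Step 1: many sites of $\pi$ had a recent veto.} Suppose that $k\ge m$. Call a site \textit{exceptional} if it has an opening mark in $[k-m,k+1)$ or has no closing mark in $[k-m,k)$. Sites are exceptional independently, with probability at most $(4de)^{-2}$ by \eqref{const}. The probability that some segment from $x$ with $\ell$ sites has at least $\ell/2$ exceptional sites is at most
$$
(2d)^\ell\,2^\ell\,(4de)^{-\ell}=e^{-\ell},
$$
which is negligible. A site $z\in\pi$ that is not exceptional has a closing mark at a time $u_z\in[k-m,k)$, has no opening mark between $u_z$ and $t$, and belongs to $\chi_{t-}$. That closing mark must have been vetoed. Let $\sigma_z=\sigma(z,u_z)$.

If $k<m$, then for every $z\in\pi$ we let $u_z=0$ and let $\sigma_z$ be a straight segment from $z$ with $R$ sites. In both cases $u_z\le t-\delta$, because $(x,t)$ is not crowded. By taking sites $z$ more than $2R$ apart, we find $J=\lfloor cV/R^d\rfloor$ disjoint segments $\sigma_z$. All of them lie in $B(x,V)$.

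\mn
{\bf Step 2: one of these segments is a refuge.} The segments were chosen independently of the shields. So the probability that fewer than $hJ/2$ of the pairs $(\sigma_z,k)$ are shielded is at most $e^{-hJ/8}$. This is negligible, because $hJ\ge cV^{1/2}/R^d$.

Say that a segment \textit{fails} if it carries no path over $[(k-m-1)^+,k+1]$. By Lemma \ref{segment}(b) and \eqref{lam0}, the expected number of failing segments with $R$ sites in $B(x,V)$ is at most
$$
w=(2V+1)^d(2d)^R\,C\alpha^{-1}e^{-\gamma R}\le CV^{5d+4-b(\gamma-\log(2d))}\to0.
$$
Disjoint segments fail independently. So the probability that $B(x,V)$ contains at least $hJ/2$ disjoint failing segments is at most $w^{hJ/2}$, which is negligible. We conclude that for some $z\in\pi$ the pair $(\sigma_z,k)$ is shielded and $\sigma_z$ carries a path $\Gamma$ over $[(k-m-1)^+,k+1]$.

\mn
{\bf Step 3: the window is well connected.} Outside a negligible event, the following statements hold.
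\begin{itemize}
\item[(a)] The segment $\pi$ carries a path over $[t-\delta,t]$.
\item[(b)] Let $\sigma\subset B(x,V)$ be any segment with $R$ sites that meets $G$, and let $y\in\sigma$. If an infection path in $G\cup\sigma$ from $(y,t-\delta)$ lasts until time $t-\delta/2$, then some infection path in $G\cup\sigma$ from $(y,t-\delta)$ crosses $\pi$ by that time.
\item[(c)] If there is an infection path in $G$ from time $t-\delta/2$ to $(x,t)$, then some infection path in $G$ crosses $\pi$ after time $t-\delta/2$ and ends at $(x,t)$.
\end{itemize}
To see this, condition on the slow marks and the earlier windows. This fixes $G$ and $\pi$, and reveals nothing about the fast marks in the current window. Statement (a) follows from Lemma \ref{segment}(b).

For (b), the connected set $G\cup\sigma$ has at most $(2V+1)^d$ sites. Cut $[t-\delta,t-\delta/2]$ into intervals of length $2\alpha(2V+1)^d/c_1$. There are at least $V$ of them. Suppose that the contact process from $y$ is alive at the start of one. By two applications of Lemma \ref{segment}(a), it reaches $x$ and then crosses $\pi$ during that interval with conditional probability at least $c_1^2$. So (b) fails for given $\sigma$ and $y$ with probability at most $(1-c_1^2)^V$, and the number of choices of $\sigma$ and $y$ is polynomial in $V$. The same argument with time reversed gives (c).

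\mn
{\bf Step 4: induction.} Assume that none of the negligible events occurs. We prove the following by induction over the slow marks, in order of time. The set $\chi$ is open in $X'$, and at each vetoed mark $(x,t)$,
\begin{equation}\label{ind}
X'_{t-}(x)=1\text{ and a lit path of $X'$ crosses $\sigma(x,t)$ during }[t-\delta,t].
\end{equation}
Opening marks, and closing marks that are not vetoed, preserve the inclusion. A vetoed mark does too, once \eqref{ind} is known. So let $(x,t)$ be vetoed, and take $z$ and $\Gamma$ from Step 2.

We first show that $\Gamma$ is lit during $[t-\delta,t]$. If $k<m$, then $\sigma_z$ is full of 1's at time 0 and the shield keeps it open, so $\Gamma$ is lit from the start. If $k\ge m$, then $\sigma_z$ is contained in $\chi$ during $[u_z-\delta,u_z)$, so it is open in $X'$ at those times. The shield keeps it open until time $k+1$. By \eqref{ind} for the earlier mark $(z,u_z)$, a lit path crosses $\sigma_z$ during $[u_z-\delta,u_z]$. This path meets $\Gamma$, so $\Gamma$ is lit from time $u_z\le t-\delta$ on.

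There are no slow marks in the window of $(x,t)$ before time $t$. So all of $G\cup\sigma_z$ is open in $X'$ during $[t-\delta,t)$. Apply (b) with $\sigma=\sigma_z$ and with $y$ the position of $\Gamma$ at time $t-\delta$. We get a lit path that crosses $\pi$, and hence $\sigma(x,t)$, by time $t-\delta/2$. It meets the path in (a), which is lit from then on. Since the mark is vetoed, (c) gives a path that crosses $\pi$ after time $t-\delta/2$ and ends at $(x,t)$. This path also meets the path in (a). Hence $X'_{t-}(x)=1$, and \eqref{ind} holds.
\end{proof}

The extra mark at $(0,T)$ is crowded with probability $O(\delta V^d)=o(1)$, so it is vetoed with probability at least $E\,q_0(\chi_{T-})-o(1)$. Combining \eqref{XX} with Lemmas \ref{large} and \ref{follow},
$$
P(X_T(0)=1)\ge P(X'_{T-}(0)=1)\ge\rho(\lambda,\theta')-o(1).
$$
This proves \eqref{goal}, and with it Theorem \ref{live}. \qed

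\end{document}
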